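\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\title{Ascending biliaison of arithmetically Gorenstein schemes
in codimension $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Hartshorne's theorem that ascending
complete-intersection biliaisons lead from a line to a general
arithmetically Gorenstein curve in ${\mathbb P}^4$.  The proof applies to
every arithmetically Gorenstein subscheme of codimension $3$ in
${\mathbb P}^N$, so it also gives the extension due to Migliore and Nagel.
It uses neither the Hilbert scheme nor the Buchsbaum--Eisenbud structure
theorem.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

In this paper we give an elementary proof that every arithmetically
Gorenstein (AG) subscheme of codimension $3$ in ${\mathbb P}^N$ is reached
from a linear space by strictly ascending complete intersection (CI)
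biliaisons.  The statement, which refines Watanabe's theorem \cite{W} that
these schemes are licci, is known.  Hartshorne \cite[4.2]{H} proved it for a
general curve in ${\mathbb P}^4$ with given postulation character, by an
induction on open subsets of Hilbert schemes, in which curves are first built
upwards on reduced surfaces so that the construction can then be reversed.
Hartshorne, Sabadini, and Schlesinger \cite{HSS} adapted this to general AG
sets of points in ${\mathbb P}^3$.  Migliore and Nagel \cite[\S 6]{MN} removed
the restrictions of generality and dimension.  Their argument, as they
describe it, rests on the structure theorem of Buchsbaum and Eisenbud
\cite{BE} and a close study of Watanabe's construction.  It also shows that
links of least degree lead to a complete intersection, a question we do not
consider.

Like Watanabe, we pass from one Gorenstein ideal to another by two links,
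through an ideal $(f,g,h,w)$ with four generators.  The difficulty is to make
the second link both smaller than the first and contained in the same
codimension $2$ complete intersection.  Our simplification is the remark that
if $f$ has least degree in the original ideal, then $f$ and $w$ automatically
have no common factor.  After this, prime avoidance supplies the second link.
There is no need to examine a skew symmetric matrix, to count minimal
generators, or to move the scheme in a family.

In Section~\ref{sec1} we recall the two textbook facts on which the proof
depends.  In Section~\ref{sec2} we prove the theorem and work out an example.

\section{Duality and linkage in codimension 3}
\label{sec1}

Let $k$ be an infinite field of any characteristic, let $N \ge 3$, and let
$S = k[x_0,\dots,x_N]$.  All ideals are homogeneous.  We call an ideal $I$
Cohen--Macaulay or Gorenstein if $S/I$ is so.  A Cohen--Macaulay ideal of
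codimension $3$ is saturated, because $S/I$ has depth $N-2 > 0$.  Thus the
Gorenstein ideals of codimension $3$ are exactly the ideals of the AG
codimension $3$ subschemes of ${\mathbb P}^N$.  We write
\[
E(I) = \operatorname{Ext}^3_S(S/I,S),
\]
which is the canonical module of $S/I$ up to a twist.

\bigskip
\noindent
{\bf Proposition 1.1} \cite[\S\S 3.3, 3.6]{BH}.  {\em Let $I$ be a
Cohen--Macaulay ideal of codimension $3$.}
\begin{itemize}
\item[a)] {\em The minimal free resolution of $S/I$ has length $3$, and its
dual is a minimal free resolution of $E(I)$.}

\item[b)] {\em $I$ is Gorenstein if and only if $E(I)$ is cyclic.  In that
case $E(I) \cong (S/I)(c)$ for some integer $c$.}
\end{itemize}

\bigskip
\noindent
{\bf Proposition 1.2} \cite{PS}.  {\em Let $I$ be a Cohen--Macaulay ideal of
codimension $3$, and let $C \subsetneq I$ be generated by a regular sequence
of three forms, the sum of whose degrees is $d$.  Then the linked ideal
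$K = C:I$ is Cohen--Macaulay of codimension $3$, and}
\[
K/C \cong E(I)(-d), \qquad I/C \cong E(K)(-d).
\]

\noindent
{\em Proof.}  The basic theorem of linkage (\cite[\S 1]{PS}, or
\cite[21.23]{E}) says that $K$ is Cohen--Macaulay of codimension $3$ and that
$C:K = I$.  Now $K/C = \operatorname{Hom}_S(S/I,S/C)$, and the connecting
homomorphisms for the three generators of $C$ identify this module with
$\operatorname{Ext}^3_S(S/I,S(-d))$.  Exchanging $I$ and $K$ gives the other
isomorphism.

\bigskip
We will also use without comment that a regular sequence of forms stays
regular in any order, and generates an unmixed ideal.

\section{Ascending complete intersection biliaisons}
\label{sec2}

Let $Y,Y' \subseteq {\mathbb P}^N$ be of pure codimension $3$, without
embedded components.  One says that $Y$ is obtained from $Y'$ by a
CI-{\em biliaison} of height $n$ if both lie on a complete intersection $X$ of
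codimension $2$ and $Y \sim Y' + nH$ on $X$, where $H$ is the hyperplane
class.  The linear equivalence is that of generalized divisors \cite{GD}; it
means that
\[
{\mathcal I}_{Y,X} \cong {\mathcal I}_{Y',X}(-n)
\]
(see \cite[\S 2]{HSS}).  The biliaison is {\em strictly ascending} if $n > 0$.
Taking Hilbert polynomials gives $\deg Y = \deg Y' + n \deg X$.

We begin with a bound on the degrees of generators.  For curves it appears in
\cite[4.1]{H}, where it is deduced from the structure theorem.  Duality alone
is enough.

\bigskip
\noindent
{\bf Lemma 2.1.}  {\em Let $I$ be a Gorenstein ideal of codimension $3$, with
$E(I) \cong (S/I)(c)$, and let $s$ be the least degree of a nonzero form in
$I$.  Then $I$ is generated in degrees $\le c-s-1$.}

\bigskip
\noindent
{\em Proof.}  Let $F_\bullet$ be the minimal free resolution of $S/I$, with
$F_1 = \bigoplus S(-a_i)$.  By $(1.1)$, its dual twisted by $-c$ is again a
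minimal free resolution of $S/I$, and has $\bigoplus S(a_i-c)$ in homological
degree $2$.  So each $c-a_i$ is the degree of a nonzero relation among minimal
generators of $I$.  Such a relation has degree at least $s+1$, whence
$a_i \le c-s-1$.

\bigskip
\noindent
{\bf Theorem 2.2.}  {\em Every} AG {\em subscheme
$Y \subseteq {\mathbb P}^N$ of codimension $3$ is obtained from a linear space
of codimension $3$ by a finite sequence of} CI-{\em biliaisons of height $1$,
in which all the intermediate schemes are} AG.

\bigskip
\noindent
{\em Proof.}  By induction on the degree, it suffices to show that if $Y$ is
not a linear space, then $Y \sim Y'+H$ on some complete intersection $X$, with
$Y'$ an AG scheme of codimension $3$.  Let $I$ be the ideal of $Y$.

If $I = (f_1,f_2,f_3)$ is a complete intersection, we may suppose
$e = \deg f_3 \ge 2$.  Let $X$ be defined by $(f_1,f_2)$ and $Y'$ by
$(f_1,f_2,\ell^{e-1})$, for a general linear form $\ell$.  Then
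${\mathcal I}_{Y,X} \cong {\mathcal O}_X(-e) \cong {\mathcal I}_{Y',X}(-1)$,
as desired.

From now on $I$ is not a complete intersection.  With $c$ and $s$ as in
$(2.1)$, put $t = c-s-1$.

\medskip
{\em Step 1.  The first link.}  Take a nonzero form $f \in I$ of degree $s$.
By $(2.1)$ the forms of degree $t$ in $I$ cut out $Y$.  Since $k$ is infinite,
we can therefore choose $g,h \in I_t$ so that $f,g,h$ is a regular sequence.
Let $C = (f,g,h) \subsetneq I$ and $K = C:I$.  By $(1.2)$, $K$ is
Cohen--Macaulay of codimension $3$, and
\[
K/C \cong (S/I)(c-s-2t) = (S/I)(1-t).
\]
This module has one generator, of degree $t-1$ and with annihilator $I$.  So
there is a form $w$ of degree $t-1$ such that
\begin{equation}
\label{eq1}
K = (f,g,h,w) \qquad \mbox{and} \qquad I = (f,g,h):w.
\end{equation}
Since $I$ and $K$ are proper ideals, $w$ is neither zero nor a unit.

\medskip
{\em Step 2.  We may assume that $f,h,w$ is a regular sequence.}  Suppose that
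$f$ and $w$ have a common factor $p$ of positive degree.  Then
\[
(f/p)\,w = f\,(w/p) \in C,
\]
so $f/p \in I$ by (\ref{eq1}).  This contradicts the minimality of $s$.

Hence $f,w$ is a regular sequence, and each of the finitely many associated
primes of $(f,w)$ has codimension $2$.  Such a prime cannot contain both $g$
and $h$, since $(f,g,h)$ has codimension $3$.  It therefore contains
$h+\lambda g$ for at most one $\lambda \in k$.  Choose $\lambda$ different
from these finitely many values, and replace $h$ by $h+\lambda g$.  This
changes neither $C$ nor (\ref{eq1}), and now $f,h,w$ is a regular sequence.

\medskip
{\em Step 3.  The second link.}  Exchange the roles of $g$ and $w$ by setting
\[
C' = (f,h,w), \qquad I' = C':K = (f,h,w):g.
\]
Let $X$ be the complete intersection with coordinate ring $R = S/(f,h)$.  Both
$g$ and $w$ are nonzerodivisors in $R$, and we have $IR = gR:w$ and
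$I'R = wR:g$.  Consequently
\[
w \cdot IR = gR \cap wR = g \cdot I'R.
\]
As $\deg g = \deg w + 1$, multiplication by $w/g$ is an isomorphism of graded
modules
\begin{equation}
\label{eq2}
IR \cong (I'R)(-1).
\end{equation}

If $I'$ were the unit ideal, then $IR$ would be principal by (\ref{eq2}), and
$I$ would be a complete intersection.  So $I' \ne S$, that is,
$C' \subsetneq K$.  Applying $(1.2)$ to this inclusion, we find that $I'$ is
Cohen--Macaulay of codimension $3$ and that $E(I')$ is a twist of $K/C'$.  The
latter module is generated by $g$, so $I'$ is Gorenstein by $(1.1b)$.  Thus
$I'$ defines an AG scheme $Y' \subseteq X$, and sheafifying (\ref{eq2}) gives
$Y \sim Y'+H$ on $X$.  This proves the theorem.

\bigskip
\noindent
{\bf Corollary 2.3} (Hartshorne \cite[4.2]{H}).  {\em Let $\gamma$ be the
postulation character of an} AG {\em curve in ${\mathbb P}^4$, and let
$H_\gamma$ be the Hilbert scheme of} AG {\em curves with that character.  Then
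strictly ascending} CI-{\em biliaisons lead from a line to every curve in some
nonempty open subset $V_\gamma \subseteq H_\gamma$.}

\bigskip
\noindent
{\em Proof.}  By $(2.2)$ with $N=4$, we can take $V_\gamma = H_\gamma$.

\bigskip
\noindent
{\bf Remark 2.4.}  The degrees $(s,t)$ of the equations of $X$ are the ones
chosen by Hartshorne, whose integer $q$ is $c-1$.  The exchange of $g$ and $w$
in Step~3 is the double link studied by Kustin and Miller \cite{KM}, and in
the graded case by G\"unt\"urk\"un and Nagel \cite[\S\S 3, 4]{GN}, who also
interpret it as a biliaison.  In \cite{GN} one goes upwards, so that
$\deg w \ge \deg g$, and one can make $w$ a nonzerodivisor on $X$ by adding a
multiple of $g$ to it.  Going downwards, the degrees forbid this.  Step~2
leaves $w$ fixed and moves $X$ in a pencil instead.

\bigskip
\noindent
{\bf Example 2.5.}  The change of $h$ in Step~2 cannot be omitted.  Let
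$x,y,z$ be three of the coordinates of ${\mathbb P}^4$, and let
\[
I = (xy,\ xz,\ yz,\ x^2-z^2,\ y^2-z^2).
\]
This defines an AG curve $Y$ of degree $5$ supported on a line, with $c=5$ and
$s=t=2$.  If we take $f = xy$, $g = x^2-z^2$, $h = y^2-z^2$, then $w = z$.  The
associated primes of $(f,w)$ are $(x,z)$, which contains $g$, and $(y,z)$,
which contains $h$.  So neither $f,g,w$ nor $f,h,w$ is a regular sequence.
After replacing $h$ by $h-g = y^2-x^2$, however, we get
\[
I' = (xy,\ y^2-x^2,\ z):(x^2-z^2) = (x,y,z).
\]
Hence $Y \sim Y'+H$ on the nonreduced quartic surface $xy = y^2-x^2 = 0$,
where $Y'$ is the line $x=y=z=0$.

\end{document}
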